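\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ath}{\operatorname{artanh}}

\begin{document}
\title{A Proof of Reynolds-Independent Helicity Transfer in a Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint transfer of energy and helicity is studied in the helical shell model of Biferale, Pierotti and Toschi. For a fixed large-scale force without mirror symmetry, we prove that at every sufficiently small viscosity there is a static solution whose energy and helicity fluxes are bounded above and below by positive constants. The mixture and the force of the original simulations are covered. For these solutions the shell version of the ``2/15 law'' holds down to the Kolmogorov scale, with no assumption on the dissipation. The ratio of the helicity and energy spectra is computed, with bounds on the sub-leading terms. In the unmixed model we find the exact inviscid limit of the ratio of the two fluxes.
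\end{abstract}
\maketitle

The exact laws of three-dimensional turbulence rest on a hypothesis. Kolmogorov's ``4/5 law'' requires the energy dissipation $\epsilon$ to stay finite and positive as the viscosity $\nu$ tends to zero. The ``2/15 law'' \cite{215} requires the same of the helicity dissipation $h$. The second hypothesis is the more delicate one. With a Kolmogorov spectrum, the modes of each chirality dissipate helicity at a rate of order $\nu^{-3/4}$. A finite, non-zero $h$ must therefore be the remainder of a cancellation between two divergent terms.

The joint cascade of the two invariants was proposed in \cite{brissaud}. Biferale, Pierotti and Toschi \cite{bpt} tested it in a mixture of two of the helical shell models of \cite{bbkt}. They derived the shell form of the 2/15 law assuming a Reynolds-independent $h$, and supported the assumption by simulations at two Reynolds numbers. It was later argued that the helicity cascade ends at wave numbers of order $\nu^{-3/7}$ \cite{dg}. Phenomenology and further simulations favour the Kolmogorov value $\nu^{-3/4}$ \cite{cce,lpsc}.

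Much less has been proved. The energy anomaly is a theorem for the dyadic model \cite{cf,fgv}, which preserves positivity and has no helicity. For the Gledzer-Ohkitani-Yamada (GOY) and Sabra models, the rigorous results include viscous regularity \cite{clt}, energy loss under multiplicative noise at $\nu=0$ \cite{bm}, and inviscid blow-up \cite{kim}. Weak Euler flows which do not conserve a generalized helicity have also been constructed \cite{gkn}. The work closest to our method concerns static solutions of the GOY model. Their inviscid form, with its period-three modulation, was studied in \cite{bllp}. Sch\"orghofer, Kadanoff and Lohse \cite{skl} showed numerically and by formal matching that the dissipation range fixes their free constants, including the flux. We take from these papers the use of triple products and their ratios, and the idea of treating the cascade as a boundary value problem in the shell index.

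In this letter we prove that the model of \cite{bpt} has static solutions with both anomalies, for a fixed force on the first shell and for all small $\nu$. To our knowledge, neither anomaly had been proved in the vanishing viscosity limit of a helicity-conserving shell model. We do not claim that these solutions are stable, and the corresponding statement for chaotic time averages remains open.

We first recall the model and state the result. We then estimate the energy cascade, the helicity in the dissipation range and the helicity at large scales. Finally we solve the unmixed case and deduce existence from a degree argument. All decimal bounds can be checked by hand.

Let $k_n=k_02^n$, $1\le n\le N$, and set $u_n^\pm=0$ outside this range. The model is
\begin{align}
\dot u_n^+={}&ik_n\Big[u^-_{n+2}u^+_{n+1}-\tfrac5{12}u^-_{n+1}u^+_{n-1}-\tfrac1{24}u^-_{n-1}u^-_{n-2}\nonumber\\
&\quad+x\big(u^+_{n+2}u^-_{n+1}-\tfrac14u^-_{n+1}u^-_{n-1}-\tfrac18u^-_{n-1}u^+_{n-2}\big)\Big]^*-\nu k_n^2u_n^++f^+\delta_{n1},
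\label{model}
\end{align}
together with its mirror image, in which the superscripts $+$ and $-$ are exchanged. The non-linear terms conserve the sums of $E_n=|u_n^+|^2+|u_n^-|^2$ and of $H_n=k_n(|u_n^+|^2-|u_n^-|^2)$. The fluxes $\Pi^E_n$ and $\Pi^H_n$ are the rates at which these terms remove $\frac12\sum_{j\le n}E_j$ and $\frac12\sum_{j\le n}H_j$. The dissipation rates are $\epsilon=\nu\sum k_n^2E_n$ and $h=\nu\sum k_n^2H_n$, and $k_d=(\epsilon/\nu^3)^{1/4}$. We write $a\asymp a'$ when $a/a'$ lies between positive constants independent of $\nu$, $N$ and $n$.

The recovery of mirror symmetry at small scales is governed by the polynomial
\begin{equation}
P(z)=(1-\xi)(z-\tfrac13)(1+z-z^2)+\xi(1+z^3),\qquad \xi=\frac{x}{1+x}.
\label{P}
\end{equation}
For $0\le x\le1/10$ its sign changes give three roots,
\[
-1<z_-<-\tfrac12,\qquad \tfrac13-\xi\le z_0\le\tfrac13,\qquad z_+>1 .
\]

{\bf Theorem.} {\it Let $0\le x\le1/10$. Let $f^\pm$ be constants with a common phase and with $x\le|f^-|/|f^+|<1$, and put $\chi=(|f^+|-|f^-|)/(|f^+|+|f^-|)$. There are $\nu_0,C_0>0$ such that, for every $0<\nu<\nu_0$ and $C_0\log(1/\nu)\le N\le\infty$, the model has a static solution with
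\begin{equation}
\epsilon\asymp1,\qquad \chi\le\frac{h}{k_1\epsilon}\le1 .
\label{main1}
\end{equation}
For all $k_n\le k_d$ this solution satisfies $E_n\asymp k_n^{-2/3}$ and
\begin{gather}
\Pi_n^E=\epsilon\,\big[1+O\big((k_n/k_d)^{4/3}\big)\big],\qquad
\Pi_n^H=h\,\big[1+O\big((k_n/k_d)^{4/3}\big)\big],
\label{main2}\\
\frac{H_n}{E_n}=\Lambda\,\frac h\epsilon\,\big[1+O\big((2z_0)^n+(k_n/k_d)^{\alpha}\big)\big],\qquad
\Lambda=\frac{4(7+9x)}{5+27x},\quad \alpha=\log_2|2z_-|>0 .
\label{main3}
\end{gather}
If $N=\infty$ it decays faster than any power of $k_n$. If $x=0$, then $h/(k_1\epsilon)$ converges as $\nu\to0$ to the unique root $r$ of Eq.~(\ref{fib}) below.}

Since $\Pi_n^H$ is $k_n^2$ times a triple correlation, the second relation in (\ref{main2}) is the $k_n^{-2}$ law of \cite{bpt}. The simulations of \cite{bpt} have $x=1/10$ and $f^-=f^+/10$. For these values we get $9/11\le h/(k_1\epsilon)\le1$ and $\Lambda=316/77$.

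We begin the proof by separating the mirror-even and mirror-odd parts. Choose phases with $\theta_1=\arg f^+$ and $\theta_n+\theta_{n+1}+\theta_{n+2}=-\pi/2$. We look for solutions $u_n^\pm=e^{i\theta_n}v_n(1\pm\rho_n)$ with $v_n>0$ and $\rho_n$ real. Put
\[
A_n=(1+x)k_nv_nv_{n+1}v_{n+2},\qquad D_n=\nu k_n^2v_n^2,\qquad F=fv_1,\qquad f=\tfrac12(|f^+|+|f^-|),
\]
\[
\mu=1-2\xi,\qquad c=\tfrac16+\tfrac13\xi,\qquad b=1-c,\qquad c'=\tfrac16-\tfrac23\xi,\qquad b'=\tfrac12+2c' .
\]
As $\xi\le1/11$, we have $\mu\ge9/11$, $c<0.197$ and $c'>0.106$. The condition on the force reads $0<\chi\le\mu$. The static equations are
\begin{align}
D_n+A_n(1-\rho_{n+1}\rho_{n+2})&=A_{n-1}(b-b'\rho_{n-1}\rho_{n+1})+A_{n-2}(c+c'\rho_{n-2}\rho_{n-1})+F\delta_{n1},
\label{even}\\
D_n\rho_n+\mu A_n(\rho_{n+1}-\rho_{n+2})&=A_{n-1}(b'\rho_{n-1}-b\rho_{n+1})-A_{n-2}(c'\rho_{n-2}+c\rho_{n-1})+\chi F\delta_{n1}.
\label{odd}
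\end{align}
Write $a\oplus a'=(a+a')/(1+aa')$, $w_n=\rho_{n+1}\oplus(-\rho_{n+2})$ and $B_n=A_n(1-\rho_{n+1}\rho_{n+2})$. The balances of the two invariants are
\begin{align}
\Pi^E_n&=2\big[B_n(1+\mu\rho_nw_n)+B_{n-1}(c+c'\rho_{n-1}w_{n-1})\big]=\epsilon-2\sum_{j\le n}D_j(1+\rho_j^2),
\label{fluxE}\\
\Pi^H_n&=2k_n\big[B_n(\rho_n+\mu w_n)-2B_{n-1}(c'\rho_{n-1}+cw_{n-1})\big]=h-4\sum_{j\le n}k_jD_j\rho_j,
\label{fluxH}
\end{align}
where
\begin{equation}
\epsilon=2F(1+\chi\rho_1),\qquad r\equiv\frac h{k_1\epsilon}=\chi\oplus\rho_1 .
\label{input}
\end{equation}
Let $T$ be the shift $n\to n+1$. If $A_n\equiv1$, the part of $\Pi^H_{n+1}/(2k_{n+1})$ linear in $\rho$ is $P(T)\rho_n$.

We work in the open set $\mathcal B$ defined by $v_n>0$ and
\[
|\rho_1|<0.995,\qquad|\rho_2|<1.004,\qquad|\rho_n|<\bar\rho_n=\max(0.7\cdot0.6^{\,n-3},\nu^{1/2})\quad(n\ge3).
\]
A solution of (\ref{even}), (\ref{odd}) is called {\it admissible} if $v_n>0$, these bounds on $\rho$ hold in the non-strict sense, $\nu$ is small and $N\ge C_0\log(1/\nu)$. Our estimates for admissible solutions are uniform in $0\le x\le1/10$ and $0\le\chi\le\mu$.

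We first show that admissible solutions have Kolmogorov scaling. Put $y_n=A_n/A_{n-1}$ and $\kappa_n=D_n/A_n$, with $1/y_1=0$, and with $y_n=0$, $\kappa_n=\infty$ for $n\ge N-1$. The definitions give
\begin{equation}
D_{n+3}=16y_{n+1}^2D_n,\qquad D_nD_{n+1}D_{n+2}\asymp\nu^3k_n^4A_n^2,\qquad D_1\asymp\nu F^2 .
\label{ident}
\end{equation}
Fix a large $n_0$, and let $K$ be the first index $n\ge n_0$ with $\kappa_n\ge1/10$.

{\bf Lemma 1.} {\it For admissible solutions $F\asymp1$ and $k_K\asymp\nu^{-3/4}$. For $n\le K+O(1)$ we have $A_n\asymp1$ and $D_n\asymp2^{4(n-K)/3}$. For $n>K$ we have $\kappa_n\ge1/10$ and $y_n\le C6^{K-n}$.}

{\it Proof.} Call $\hat a_n,\hat b_n,\hat c_n$ the coefficients of $A_n,A_{n-1},A_{n-2}$ in (\ref{even}). They lie between positive constants. From (\ref{even}) and (\ref{ident}),
\begin{equation}
y_n(\hat a_n+\kappa_n)=\hat b_n+\frac{\hat c_n}{y_{n-1}}\quad(n\ge2),\qquad
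16\kappa_ny_{n+1}=\frac{D_{n+3}}{A_{n+1}}\le\hat c_{n+3}+\hat b_{n+3}y_{n+2}.
\label{ratio}
\end{equation}
For $n\ge n_0$ the coefficients are as close to $1,b,c$ as we please, and the next inequalities leave room for the difference.

Let $n\ge n_0$ and $\kappa_n\ge1/10$. Since $y_{n+2}\le b+c/y_{n+1}$, we get $1.6y_{n+1}^2\le(c+b^2)y_{n+1}+bc$. Hence $y_{n+1}<0.69$ and $\kappa_{n+1}>1/10$. By induction $y_{n+2}<0.69$ too, so (\ref{ratio}) gives $1+\kappa_{n+1}\ge16.5\kappa_n$ and $\kappa_{n+1}\ge6\kappa_n$. This proves the last assertion.

For $n_0<n<K$ we have $0.72\le y_n\le1.08$. Within this range
\[
\kappa_{n+3}/\kappa_n=16y_{n+1}/(y_{n+2}y_{n+3})\ge9,\qquad
\kappa_n\kappa_{n+1}\kappa_{n+2}\asymp\nu^3k_n^4/A_n .
\]
The energy balance gives $k_nv_n\le C/\nu$, so $K=O(\log(1/\nu))$. We choose $C_0$ so that $N-K\to\infty$.

Next, $\kappa_1$ is bounded, and for $n\le K+O(1)$ a bound on $\kappa_{n-1}$ implies one on $\kappa_n$. Indeed, suppose $\kappa_n\to\infty$ along a sequence with $\nu\to0$. By (\ref{ratio}), $y_{n+1}\to0$ and $\kappa_{n+1}\to\infty$, and likewise $\kappa_{n+2}\to\infty$. Thus $D_{n+1},D_{n+2}\ge A_n/C$. If $n=1$, (\ref{ident}) gives $D_1\le C\nu^3$, whereas $D_1\asymp F$ gives $D_1\asymp1/\nu$. If $n\ge2$, then $16\kappa_{n-1}y_n=D_{n+2}/A_n$ bounds $1/y_n$. Also $1/y_{n-1}\le C(1+\kappa_{n-1})$, so (\ref{ratio}) bounds $\kappa_n$. Both cases are contradictory.

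Hence $y_n\asymp1$ for $2\le n\le K+O(1)$. For $n_0+1<n\le K$,
\begin{equation}
|y_n-1|\le0.28\,|y_{n-1}-1|+C(\kappa_n+\bar\rho_{n-2}^{\,2}).
\label{yone}
\end{equation}
The last term has a bounded sum over this range, and therefore so does $|\log y_n|$. It follows that $A_n\asymp F$, and that $D_n\asymp F$ for $n=K,K+1,K+2$. The first relation in (\ref{ident}) now gives $D_n\asymp F2^{4(n-K)/3}$. The other two, at $n=1$, give $2^{-4K}\asymp\nu^3/F$ and $2^{-4K}\asymp\nu^3F^3$. Thus $F\asymp1$. $\Box$

We turn to the odd part. The danger is that the dissipation range could sustain a chirality of its own, with no helicity supplied from larger scales. The next lemma excludes this. Its equation is (\ref{fluxH}) linearized in $\rho$, with $h=0$ and with shell $K$ moved to the origin.

{\bf Lemma 2.} {\it Let $A_n,D_n>0$, $n\in\mathbb Z$, satisfy $D_n+A_n=bA_{n-1}+cA_{n-2}$ and $D_{n+3}=16y_{n+1}^2D_n$. Assume $\kappa_n\le1/10$ for $n<0$ and $\kappa_n\ge1/10$ for $n\ge0$. Suppose that $|\rho_n|\le C2^{-\min(n,0)}$ and, for all $n$,
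\begin{equation}
(A_n+2D_n-2cA_{n-1})\rho_n+(\mu A_n+2cA_{n-1})\rho_{n+1}-\mu A_n\rho_{n+2}-2c'A_{n-1}\rho_{n-1}+R_n=0,
\label{lin}
\end{equation}
where $R_n=\sum_{j\ge1}2^{1-j}D_{n-j}\rho_{n-j}$. Then $\rho=0$.}

{\it Proof.} We eliminate the unknowns from both ends. Normalize $A_{-1}=1$ and write $y=A_0$. Let $I_n=b+c/y_{n-1}=y_n(1+\kappa_n)$. Starting from $y_n\ge b/1.1$ for $n<0$ and iterating, we get
\[
0.995\le I_n\le1.023\quad(n\le0),\qquad0.904\le y_n\le1.023\quad(n<0),\qquad y\le0.93 .
\]
Since $A_n+cA_{n-1}$ decreases, $A_n\ge0.978$ for $n<0$. Moreover $D_n\le D_{n+3}/13$ for $n\le-2$, and
\begin{equation}
D_{-1}\le0.1,\qquad D_{-2}\le0.073,\qquad D_{-3}\le0.079 .
\label{Dsmall}
\end{equation}
On the other side, (\ref{ratio}) gives $\sup_{n\ge1}y_n\le c/(1.6-b)<1/4$. Thus $\kappa_n\ge3$ for $n\ge1$, and $y_n\le c/(48-b)$ for $n\ge2$. One more use of (\ref{ratio}) gives $\kappa_n\ge7$ for $n\ge1$, and then
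\begin{equation}
y_1\le0.632\,c,\qquad y_n\le0.009\,c\quad(n\ge2).
\label{ysmall}
\end{equation}

From the left we seek relations
\begin{equation}
\rho_n=-p_n\rho_{n+1}+q_n\rho_{n+2},\qquad R_n=\Gamma_n\rho_{n-1}+\tfrac12q_{n-2}\Gamma_{n-1}\rho_n\qquad(n\le0).
\label{left}
\end{equation}
With $\Theta_n=2c'A_{n-1}-\Gamma_n$, Eq.~(\ref{lin}) propagates them by
\begin{gather*}
\Gamma_{n+1}=D_n-\tfrac12p_{n-1}\Gamma_n+\tfrac14q_{n-2}\Gamma_{n-1},\qquad
\pi_n=A_n+2D_n-2cA_{n-1}+\tfrac12q_{n-2}\Gamma_{n-1}+\Theta_np_{n-1},\\
\pi_np_n=\mu A_n+2cA_{n-1}-\Theta_nq_{n-1},\qquad\pi_nq_n=\mu A_n .
\end{gather*}
Start with $p_{-L}=q_{-L}=1$ and $\Gamma_{-L}=\Gamma_{-L-1}=0$, where $L$ is large. We claim that $0.1\le p_n\le2.3$ and $0\le q_n\le1.7$ for $n<0$. As long as this holds, $|\Gamma_{n+1}|\le\sum_{j\ge0}1.45^jD_{n-j}$. By (\ref{Dsmall}), $|\Gamma_n|\le0.021$ for $n\le-4$ and $|\Gamma_{-3}|\le0.04$. Three more steps give
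\[
\Gamma_{-2}\in[-0.055,0.134],\qquad\Gamma_{-1}\in[-0.172,0.154],\qquad\Gamma_0\in[-0.21,0.355].
\]
So for $n<0$ we have $0\le\Theta_n/A_{n-1}\le2c'+0.176$ and
\[
0.947-2c\le\frac{\pi_n}{A_{n-1}}\le3,\qquad0.37\le\frac{\pi_np_n}{A_{n-1}}\le1.023\mu+2c,\qquad0\le\frac{\pi_nq_n}{A_{n-1}}\le1.023\mu .
\]
These bounds close the induction; it suffices to check $\xi=0$ and $\xi=1/11$. At $n=0$ we get $-0.143\le\Theta_0\le0.544$. Since $A_0+2D_0=2I_0-y$, we also get $\pi_0\ge1.12-y$.

Let $2^{-n}g_n$ and $2^{-n}g_n'$ be the differences between the two sides of the relations (\ref{left}). They obey
\[
\pi_ng_n=2\Theta_ng_{n-1}-g_n',\qquad g_{n+1}'=g_n'+2\Gamma_ng_{n-1},
\]
with $g_{-L}=O(1)$ and $g'_{-L}\to0$ as $L\to\infty$. We have $\Gamma_n=O(13^{n/3})$. For very negative $n$ the ratio $2\Theta_n/\pi_n$ is uniformly less than $1$, because $1-2c\ge4c'$ and $p_{n-1}\ge0.1$. Hence $g_n,g_n'\to0$ at fixed $n$. Along a subsequence the coefficients converge, and (\ref{left}) holds exactly with the stated bounds.

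From the right we seek $\rho_n=-U_n\rho_{n-1}-V_n\rho_{n-2}$ for $n\ge2$. Subtracting from (\ref{lin}) one half of the same equation at $n-1$ gives (\ref{odd}) without the force. This yields
\begin{gather*}
G_n=bA_{n-1}+\mu A_n(1+U_{n+2}),\qquad\varpi_n=D_n+\mu A_nV_{n+2}-G_nU_{n+1},\\
\varpi_nU_n=cA_{n-2}-b'A_{n-1}-G_nV_{n+1},\qquad\varpi_nV_n=c'A_{n-2}.
\end{gather*}
Put $\eta=c'/c\in[7/13,1]$. If $|U_j-1|$ and $|V_j-\eta|$ are at most $0.02$ for $j=n+1,n+2$, then
\[
|\varpi_n-cA_{n-2}|\le0.023A_{n-1},\qquad1.10A_{n-1}\le\varpi_n(1-U_n)\le1.72A_{n-1}.
\]
By (\ref{ysmall}) the bound $0.02$ is reproduced for $n\ge3$, and
\[
5.5y_1\le1-U_2\le1.11,\qquad0.53\le V_2\le1.02 .
\]
We start from $(U,V)=(1,\eta)$ at $n=L,L+1$. The error in the relation at $n\ge3$ is at most $0.01$ times the larger of the next two errors. It therefore disappears as $L\to\infty$.

The two families of relations meet at the origin. They give $\rho_0=-\psi\rho_1$, where
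\[
\psi=\frac{\mu y(1+U_2)+2c-\Theta_0q}{\pi_0+\mu yV_2},\qquad q=q_{-1},
\]
and the denominator is at least $1.12-0.6y$. Equation (\ref{odd}) at $n=1$, without the force, becomes $(Y+W\psi)\rho_1=0$, with
\begin{gather*}
Y=c+c'q+by(1-U_2)-A_1\big[1-\mu V_3+\mu(1+U_3)U_2\big]\ge c+c'q,\\
W=b'y-c+c'p_{-1}+G_1V_2,\qquad1.1y-c\le W\le0.217+2y .
\end{gather*}
We show that $Y+W\psi>0$. If $\psi\ge0$, only $W<0$ matters. Then $y<0.18$, so $\psi\le(2y+0.64)/(1.12-0.6y)<1$, which suffices. If $\psi<0$, then
\[
Y+W\psi\ge c+c'q-\frac{(0.217+2y)(0.544q-\frac13-0.72y)}{1.12-0.6y}.
\]
The right side is affine in $q$ and positive at $q=0$. At $q=1.7$ its product with $1.12-0.6y$ is at least $1.44y^2-1.254y+0.293$, which has no real root. Thus $\rho_0=\rho_1=0$, and the two families of relations give $\rho=0$. $\Box$

We can now control the cancellation between the two chiralities.

{\bf Lemma 3.} {\it Admissible solutions satisfy $|\rho_n|\le C2^{-\min(n,K)}$. For $n\le K+O(1)$ the differences $\Pi^E_n-\epsilon$ and $\Pi_n^H-h$ are $O(2^{4(n-K)/3})$, and}
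\begin{equation}
2^n\rho_n=\Lambda r+O\big((2z_0)^n+|2z_-|^{n-K}\big).
\label{expansion}
\end{equation}

{\it Proof.} Put $d_n=\ath\rho_n$. For $n>K+1$, dividing (\ref{odd}) by (\ref{even}) gives
\[
d_n=-d_{n-1}-\eta_nd_{n-2}+O\big(y_{n-1}\max_{j\ge n-2}|d_j|\big),
\]
where $\eta_nd_{n-2}=\ath(\eta\rho_{n-2})$ and so $0\le\eta_n\le1$. Without the error term, this recursion does not increase $\max(|d_{n-1}|,|d_n|,|d_{n-1}+d_n|)$. The errors are summable by Lemma 1. Hence, for a fixed large $J$, all $|\rho_n|$ with $n\ge K+J$ are at most $C\max(|\rho_{K+J-1}|,|\rho_{K+J}|)$.

Suppose that $Z=\max_n2^{\min(n,K)}|\rho_n|\to\infty$ along a sequence with $\nu\to0$. There is $l\le K+J$ with $2^l|\rho_l|\ge Z/C$, and necessarily $l\to\infty$. A subsequence of $2^l\rho_{l+n}/Z$ converges to a non-zero sequence $\tilde\rho_n$, $n\in\mathbb Z$. In (\ref{fluxH}) the rescaled $h$ and the cubic terms vanish, and the sum converges by domination.

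If $K-l\to\infty$, then (\ref{yone}) gives $y_{l+n}\to1$. Thus $P(T)\tilde\rho=0$ and $|\tilde\rho_n|\le2^{-n}$ on $\mathbb Z$. This forces $\tilde\rho=0$, since $P$ has no root of modulus $1/2$. If $K-l$ stays bounded, $\tilde\rho=0$ by Lemma 2. So $Z$ is bounded.

The flux estimates follow from (\ref{fluxE}), (\ref{fluxH}) and Lemma 1. Put $\delta_n=4^{-n}+2^{4(n-K)/3}$. As $c<1/4$, (\ref{fluxE}) gives $A_n=\epsilon/(2+2c)+O(\delta_n)$. Since $\Lambda=(1+c)/P(1/2)$, (\ref{fluxH}) then gives
\[
P(T/2)(2^n\rho_n-\Lambda r)=O(\delta_n).
\]
Inverting $T-2z_+$ and $T-2z_-$ backward from $K$, and then $T-2z_0$ forward from $n=1$, we obtain (\ref{expansion}). $\Box$

It remains to keep $r$ away from zero, which is a matter of the large scales. We call a {\it cascade} any pointwise limit of admissible solutions as $\nu\to0$, with $x$ and $\chi$ converging. A cascade has $A_n>0$, solves (\ref{even}), (\ref{odd}) with $D_n=0$, and satisfies
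\begin{equation}
|2^n\rho_n-\Lambda r|\le C(2/3)^n
\label{tail}
\end{equation}
with a uniform constant.

{\bf Lemma 4.} {\it Let a cascade have $\chi>0$, $\rho_1\ge0$ and $\rho_3\ge\rho_4\ge\cdots$. Then all these inequalities are strict. Moreover $\rho_1<0.995$, $0<\rho_2\le1$ and $0<\rho_n<0.7\cdot0.6^{\,n-3}$ for $n\ge3$.}

{\it Proof.} The equations at $n=1,2$ give
\begin{equation}
w_1=\chi/\mu,\qquad(b'/b)\rho_1=\rho_3\oplus\mu w_2 .
\label{head}
\end{equation}
Thus $\rho_3<\rho_2\le1$, and $0\le w_n\le\rho_{n+1}\le\rho_n$ for $n\ge2$. Also $\chi\le r\le1$. Rescale the $A_n$ so that $\epsilon=2$, and put
\[
X_n=\mu\rho_nw_n,\qquad S_n=B_n(1+X_n),\qquad m_n=B_n(\rho_n+\mu w_n),\qquad\tau_n=m_n/S_n=\rho_n\oplus\mu w_n .
\]
The balances read $S_1=1$, $m_1=r$ and
\begin{equation}
S_{n+1}=1-c_nS_n,\quad m_{n+1}=\gamma_nm_n+r2^{-n},\qquad
c_n=\frac{c+c'\rho_nw_n}{1+X_n},\quad\gamma_n=\frac{2c'\rho_n+2cw_n}{\rho_n+\mu w_n}.
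\label{Sm}
\end{equation}
Here $1/6\le c_n\le c$ and $\gamma_n\ge2c'$. Furthermore $\gamma_1\le13/27$, and $\gamma_n\le1/3$ for $n\ge2$. Iteration gives $S_3\in[0.8358,0.8662]$, $S_n\in[0.829,0.862]$ for $n\ge4$, and
\begin{equation}
3.70\le2^n\tau_n/r\le7.24\quad(n\ge3),\qquad8\tau_3/r\le5.53,\qquad3.89\le16\tau_4/r\le6.13 .
\label{tau}
\end{equation}
From $m_2\le S_2\le5/6$ we also get $m_n\le6(2^{-n}-3^{-n})$. Hence $\tau_3\le0.632$, and $\tau_n\le0.364\cdot0.55^{\,n-4}$ for $n\ge4$. Since $\rho_n\le\tau_n$, the upper bounds for $n\ge3$ follow. Next, $\rho_4\ge\tau_4/2\ge0.175\rho_3$. So (\ref{head}) gives
\[
\ath(b'\rho_1/b)\le2\ath\rho_3-0.175\rho_3\le1.38 ,
\]
and $b'/b\ge47/53$ yields $\rho_1<0.995$.

To prove strict monotonicity we compare (\ref{Sm}) with its linear part. From $2\sqrt{X_n}/(1+X_n)\le\tau_n$ we get $X_3\le0.13$. For $n\ge4$, both $X_n$ and $\rho_{n+1}\rho_{n+2}$ are at most $\bar X_n=0.036\cdot0.3025^{\,n-4}$. The numbers $\vartheta_n=(1+c)S_n-1$ obey
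\[
\vartheta_{n+1}=c-c_n-c_n\vartheta_n,\qquad0\le c-c_n\le0.068X_n,\qquad0\le\vartheta_3\le0.037 .
\]
Therefore $\omega_n=\bar X_n+|\vartheta_n|$ satisfies $\omega_4\le0.045$ and $\sum_{n\ge5}\omega_n\le0.023$. Let $\lambda_n=\rho_n+\mu(\rho_{n+1}-\rho_{n+2})$. For $n\ge3$,
\[
0\le\lambda_n-\tau_n=\mu w_n(\rho_n\tau_n-\rho_{n+1}\rho_{n+2})\le X_n\tau_n .
\]
The recursion for $m_n$ can be written
\begin{gather*}
P(T)\rho_n=r2^{-n}(1+c+\mathcal R_n),\qquad r2^{-n}\mathcal R_n=\Delta_{n+1}-2c'\Delta_n-\zeta\Delta_n',\\
\Delta_n=\lambda_n-(1+\vartheta_n)\tau_n,\qquad
\Delta_n'=w_n\Big(\frac{X_n-\vartheta_n}{1+X_n}-\rho_{n+1}\rho_{n+2}\Big),
\end{gather*}
where $0\le\zeta=2c-2c'\mu\le0.221$. For $n\ge4$ we have $|\Delta_n|\le\omega_n\tau_n$ and $|\Delta_n'|\le\omega_n\tau_{n+1}$. With (\ref{tau}) this gives $\sum_{n\ge4}|\mathcal R_n|\le0.31$.

We need $\mathcal R_3$ only when $\rho_3=\rho_4$. In that case $c_2=c$, so $\vartheta_3\le c^3<0.008$. Since $-\Delta_3\le\vartheta_3\tau_3$ and $-\Delta_3'\le\tau_4(\vartheta_3+\rho_4\rho_5)$, we get $\mathcal R_3\le0.21$.

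Now factor $P(z)=(z-z_0)(Q_0+Q_1z-\mu z^2)$. Here $Q_1=\mu(1-z_0)+2c$ and $Q_0=1-2c+z_0Q_1$. The bounds on $z_0$ give
\[
0.939\le Q_1\le1.014,\qquad Q_0\ge5/6,\qquad\phi\equiv\Lambda(1-2z_0)\le2.12 .
\]
Put $e_n=2^n\rho_n/r$ and define $\sigma_n$ by $e_{n+1}=2z_0e_n+\phi+\sigma_n$. This sequence is bounded and solves
\[
Q_0\sigma_n+\tfrac12Q_1\sigma_{n+1}-\tfrac14\mu\sigma_{n+2}=2\mathcal R_n .
\]
Since $Q_1/(2Q_0)\le0.61$ and $\mu/(4Q_0)\le0.3$, we have $\sigma_n=(2/Q_0)\sum_{j\ge0}a_j\mathcal R_{n+j}$, with $a_0=1$ and $|a_j|\le0.68$ for $j\ge1$. Hence $|\sigma_n|\le0.75$ for $n\ge4$, and $\sigma_3\le1.01$ if $\rho_3=\rho_4$.

Suppose $\rho_n=\rho_{n+1}$ for some $n\ge3$. Then $e_n=(\phi+\sigma_n)/(2-2z_0)$, and $2e_{n+1}-e_{n+2}=\phi+2\sigma_n-\sigma_{n+1}$. Both are non-negative, so
\[
2^n\lambda_n/r=e_n+\tfrac14\mu(2e_{n+1}-e_{n+2})\le\phi+\tfrac54\sigma_n-\tfrac14\sigma_{n+1}\le3.58 .
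\]
This contradicts $\lambda_n\ge\tau_n$ and (\ref{tau}). Thus $\rho_3>\rho_4>\cdots>0$, and $\rho_1>0$ by (\ref{head}). $\Box$

For the unmixed model, $x=0$, all cascades can be found explicitly. In (\ref{Sm}) we then have $c_n=1/6$ and $\gamma_n=1/3$ with no sign assumption. This is the solvable recursion for the triple correlations found in \cite{bpt}, and it gives
\[
\tau_n=r\beta_n,\qquad\beta_n=\frac{7(3^n-2^n)}{6^n-(-1)^n}.
\]
For $\chi<1$ and $n\ge2$ it follows that $d_n+d_{n+1}-d_{n+2}=\ath(r\beta_n)$. By (\ref{tail}), which expresses the effect of the dissipation range, neither homogeneous solution is present. Therefore
\[
d_n=\sum_{j\ge0}(-1)^j\mathcal F_{j+1}\ath(r\beta_{n+j}),
\]
where $\mathcal F_1=\mathcal F_2=1$, $\mathcal F_3=2,\dots$ are the Fibonacci numbers. The condition $w_1=\chi$ becomes
\begin{equation}
\ath\chi=d_2-d_3=\sum_{n\ge2}(-1)^n\mathcal F_n\ath\Big(7r\,\frac{3^n-2^n}{6^n-(-1)^n}\Big).
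\label{fib}
\end{equation}
For $\chi=1$ we read this as $r=1$, in agreement with (\ref{input}). The formula for $d_n$ then holds for $n\ge3$.

For each $n\ge2$, the difference $d_n-d_{n+1}$ is an odd power series in $r$ with positive coefficients. Indeed $|\beta_n-7(2^{-n}-3^{-n})|\le7\cdot12^{-n}$, so the coefficient of $r$ is at least $\frac{14}52^{-n}-\frac{42}{11}3^{-n}-8.4\cdot12^{-n}>0$. Since $\beta_{n+1}\le0.62\beta_n$ and $\mathcal F_{j+1}\le2\mathcal F_j$, each higher coefficient is an alternating series with decreasing terms.

The right side of (\ref{fib}) is thus odd and increasing, and it diverges at $r=1$ because $\beta_2=1$. So there is at most one profile $\rho$ for each $\chi\in[0,1]$. It vanishes for $\chi=0$. For $\chi>0$ it satisfies the hypotheses of Lemma 4, by (\ref{head}).

We can now prove that admissible solutions exist. Fix $f$ and take $N$ finite. At fixed $\nu$ and $N$ the admissible solutions form a compact set. Indeed, Lemma 1 bounds $v_n$ on both sides for $n\le K+2$, and beyond that $v_{n-1}v_{n-2}/(C\nu k_n)\le v_n\le C/\nu$. We use the Brouwer degree \cite{deimling} of the system (\ref{even}), (\ref{odd}).

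By (\ref{tail}) there is $n_1$ such that every cascade with $r\ge\chi$ has $\rho_n>\rho_{n+1}$ for $n\ge n_1$. Let $\mathcal U$ be the part of $\mathcal B$ where $\rho_1>0$ and $\rho_3>\rho_4>\dots>\rho_{n_1}$. We first decrease $x$ to zero at fixed $\chi$, working in $\mathcal U$. We then decrease $\chi$ to zero, working in $\mathcal B$.

For small $\nu$ no solution meets the boundary along this path. By Lemma 3 the bound $\bar\rho_n$ can be attained only at a bounded index. A sequence of boundary solutions with $\nu\to0$ would therefore give a cascade for which one of the defining inequalities is an equality. On the first part of the path this contradicts Lemma 4, and on the second it contradicts the explicit solution. The same argument shows that at the corner of the path all solutions in $\mathcal B$ lie in $\mathcal U$. The degree on $\mathcal U$ at $(x,\chi)$ thus equals the degree on $\mathcal B$ at $(0,0)$.

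At $(0,0)$ the system is symmetric under $\rho\to-\rho$, and we argue as in Borsuk's theorem. A small constant added to (\ref{even}) and a small multiple of $\rho$ added to (\ref{odd}) make the zeros with $\rho=0$ regular. The symmetry acts freely elsewhere, so a further symmetric perturbation makes all zeros regular. Those with $\rho\ne0$ come in pairs. The degree therefore has the same parity as the degree, on $v_n>0$, of
\begin{equation}
D_n+A_n=bA_{n-1}+cA_{n-2}+fv_1\delta_{n1}.
\label{sym}
\end{equation}

To compute the latter, multiply each $A_n$ with $n\ge2$ by $s\in(0,1]$, and divide the $n$th equation by $v_n$. The relations $\sum_jD_j=fv_1$ and $\sum_{j>n}D_j=A_n+cA_{n-1}$ remain true, so solutions are bounded. Consider a limit of positive solutions, with limiting $s>0$, whose first vanishing component is $v_n$. These relations force $v_j=0$ for all $j\ge n$. This violates the $n$th equation unless $n=2$, which is the laminar state $v_1=f/(\nu k_1^2)$.

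The laminar state is not such a limit either, even if $s\to0$. Near it, the relation for $\sum_{j>3}D_j$ gives $v_4=o(v_3)$. The second and third equations then give $\nu^2k_2^2k_3^2=bc\,k_1^2v_1^2$ in the limit, which is false for small $\nu$. So the degree does not depend on $s$.

As $s\to0$, positive solutions tend to a non-laminar solution of the three-shell system
\[
\nu k_1^2v_1+k_1v_2v_3=f,\qquad\nu k_2^2v_2=bk_1v_1v_3,\qquad\nu k_3^2v_3=ck_1v_1v_2,
\]
with $v_n=0$ for $n\ge4$. This system has exactly one positive solution, and it is non-degenerate. It continues uniquely to small $s$. To see that the continuation is positive, write $v_n=s^{j_n}\tilde v_n$, with $j_1=j_2=j_3=0$ and $j_n=j_{n-1}+j_{n-2}+1$. The rescaled system is regular at $s=0$, where it reads $\nu k_n^2\tilde v_n=ck_{n-2}\tilde v_{n-2}\tilde v_{n-1}$ for $n\ge4$. The degree of (\ref{sym}) is therefore $\pm1$.

Hence the degree on $\mathcal U$ is odd, and $\mathcal U$ contains a solution. It has $0<\rho_1<1$, so (\ref{input}) and Lemma 1 give (\ref{main1}). They also give $k_d\asymp k_K$ and $E_n\asymp k_n^{-2/3}$. Lemma 3 gives (\ref{main2}), and it gives (\ref{main3}) because $H_n/E_n=2k_n\rho_n/(1+\rho_n^2)$. All bounds are uniform in $N$, so a diagonal limit covers $N=\infty$. The rapid decay follows from $v_{n+3}=v_ny_{n+1}/2$ and Lemma 1. At $x=0$ every limit point of $r$ solves (\ref{fib}). This proves the theorem.

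In conclusion, for static solutions of the helical shell model a fixed chiral force sustains fluxes of energy and helicity which do not vanish with the viscosity. In these solutions the positive modes alone dissipate helicity below $k_n$ at a rate of order $\nu k_n^{7/3}$. This exceeds $h$ beyond the wave number $\nu^{-3/7}$ of \cite{dg}. The total flux is nevertheless constant up to $k_d$, as argued in \cite{cce,lpsc}. The proportionality of the two spectra proposed in \cite{brissaud} holds with the explicit constant $\Lambda$.

The theorem bounds $\epsilon$ and $h$ but does not assert that they converge. Convergence is not expected, since the static energy flux of the GOY model oscillates with $\log\nu$ \cite{skl}. We have proved convergence of the ratio $h/\epsilon$ only for $x=0$. The restriction $x\le1/10$ comes from our estimates. The method itself has a limit at $x=5/21$, where $z_-=-1/2$ and the exponent $\alpha$ vanishes. Whether static solutions still carry a finite helicity flux beyond that value is an open question.

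\end{document}
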